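\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calT}{\mathcal{T}}
\DeclareMathOperator{\sep}{sep}

\title[Collisions of pinned balls]{The optimal bound on the number of collisions\\ of pinned balls with arbitrary centers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Burdzy and Duarte proved that $n$ disjoint unit balls pinned in $\R^d$ have at most $n^{Cn\min(\tau_d,n)}$ pseudo-collisions, where $\tau_d$ is the kissing number. We lower this bound to $n^{Cn\min(d,\log n)}$ and remove all assumptions on the positions of the balls. In this generality the new bound is optimal, up to the absolute constant $C$, for all $n\geq3$ and $d\geq2$. For $d\geq 3$ it remains optimal if only tangent unit balls may collide, provided that overlaps are allowed. The upper bound comes from two estimates for orbits of foldings, one governed by the dimension of the space and the other by a solid angle.
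\end{abstract}

\maketitle

\section{Introduction}\label{intro}

This paper continues the study of pinned billiard balls carried out in \cite{ABD,BD22}. The main theorem of Burdzy and Duarte \cite[Thm.~2.2]{BD22} bounds the number of collisions of $n$ pinned unit balls with disjoint interiors in $\R^d$ by
\begin{align}\label{old}
2^{-27}\,2^{16\ell}\,n^{-27/2}\,n^{15\ell/2},\qquad \ell=\tfrac12 n\min(\tau_d,n).
\end{align}
Here $\tau_d$ is the kissing number, which grows exponentially with $d$. The logarithm of \eqref{old} is of order $n\log n\cdot\min(\tau_d,n)$.

We prove two results. The first one replaces $\min(\tau_d,n)$ with $\min(d,\log n)$, and holds for arbitrary centers and an arbitrary set of interacting pairs (Theorem \ref{upper}). The second one shows that in this generality
\[
n\log n\cdot\min(d,\log n)
\]
is the exact order of the logarithm of the maximum number of collisions, uniformly in $n$ and $d$ (Theorem \ref{sharp}). The extremal systems contain overlapping balls. We do not determine the exact order for disjoint unit balls; see Remark \ref{open}.

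\subsection{Pinned balls}
The model was introduced by Athreya, Burdzy and Duarte \cite{ABD}. Every ball has a fixed center and carries a vector, called its pseudo-velocity. An external schedule calls pairs of balls, one pair at a time. If the two pseudo-velocities point so that the balls would approach each other, they are updated as in an elastic collision of equal masses. The question is how many updates can occur.

In \cite{ABD,BD22} the balls are disjoint and only touching pairs are called. The update rule needs neither assumption, since it involves only the direction of the line through the two centers. Moreover, disjointness enters the estimate \eqref{old} only through the count of touching pairs. It is therefore natural to ask for the best bound that holds without it. Theorem \ref{sharp} answers this question.

\subsection{Foldings}
A folding fixes a half-space and reflects the rest of the space onto it. As observed in \cite{ABD}, a collision is a folding of the space $\R^{nd}$ of pseudo-velocities. Iterated foldings are also known as the reflection method of Motzkin and Schoenberg \cite{MS} for linear inequalities.

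The estimates for orbits of foldings in \cite{ABD,BD22} are proved by induction on the number $\ell$ of half-spaces, so their exponents are proportional to $\ell$. We give two estimates in which $\ell$ appears only in the base (Theorem \ref{fold}). In the first one, the exponent is the dimension. It holds because the points of an orbit lie in different cells of a certain arrangement of hyperplanes. In the second one, the exponent is proportional to $\log(1/\sigma)$, where $\sigma$ is the solid angle of the intersection of the half-spaces. For pinned balls $\sigma\geq1/n!$ in every dimension. The proof of the second estimate borrows the idea of the center of gravity method in convex optimization \cite{Levin,Newman}, which rests on Gr\"unbaum's inequality \cite{Gr}.

\subsection{Collisions of moving balls---earlier work}
Vaserstein \cite{Vas} proved that finitely many hard balls moving in $\R^d$ collide finitely many times. Burago, Ferleger and Kononenko \cite{BFK} found the first uniform bound, which is $(32n^{3/2})^{n^2}$ for identical balls. Burdzy \cite{Bur} obtained a bound whose leading factor is $n^{((3/2)5^d+9/2)n}$. Upper bounds for moving balls do not transfer directly to pinned balls; see \cite[Sec.~5]{BD22}.

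In the other direction, Burdzy and Duarte \cite{BD19} gave an example with more than $n^3/27$ collisions. Burago and Ivanov \cite{BI} reached $2^{\lfloor n/2\rfloor}$ for $d\geq3$, and Qiu \cite{Qiu} recently did the same for $d=2$. Our example shares two ideas with \cite{BI}. Collisions are organized in levels, each level running faster than the previous one, and the dynamics is read from the Gram matrix of a limiting configuration. The main new feature is that the number of collisions is multiplied by a power of $n$ at each level, rather than by a constant.

\subsection{Organization of the paper}
The model and the main results are stated in Section \ref{notation}. Section \ref{foldings} translates the problem into the language of foldings. The upper bounds are proved in Section \ref{bounds} and the lower bound in Section \ref{example}. Section \ref{comparison} compares our results with earlier ones and says what remains open.

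\section{Notation, definitions and the main results}\label{notation}

All logarithms are natural, unless a base is indicated.

\begin{definition}
A \emph{pinned system} of $n$ balls in $\R^d$ consists of centers $x_1,\dots,x_n\in\R^d$ and a set $\calE$ of unordered pairs $(i,j)$, called \emph{edges}, such that $x_i\neq x_j$ for every edge. The system is \emph{tangent} if $|x_i-x_j|=2$ for every edge. A tangent system is a \emph{packing} if $|x_i-x_j|\geq2$ for all $i\neq j$.
\end{definition}

Packings are the systems considered in \cite{ABD,BD22}. Touching balls of equal masses and arbitrary radii also form a pinned system.

Let $v=(v_1,\dots,v_n)\in\R^{nd}$ be the vector of pseudo-velocities; from now on we call them velocities. For an edge $e=(i,j)$, the \emph{direction} and the \emph{separation speed} are
\[
u_{ij}=\frac{x_i-x_j}{|x_i-x_j|},\qquad \sep_e(v)=\langle v_i-v_j,u_{ij}\rangle .
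\]
To \emph{apply an impulse} $\alpha$ along $e$ means to add $\alpha u_{ij}$ to $v_i$ and to subtract it from $v_j$. If $\sep_e(v)\geq0$, we let $\calT_e(v)=v$. Otherwise, $\calT_e(v)$ is obtained from $v$ by applying the impulse $-\sep_e(v)$ along $e$. This is the usual law of elastic collision.

Given $v(0)\in\R^{nd}$ and a finite or infinite sequence $\Gamma=(e(1),e(2),\dots)$ of edges, let $v(k)=\calT_{e(k)}(v(k-1))$. The \emph{number of collisions} is the number of $k$ with $v(k)\neq v(k-1)$. Its supremum over all $v(0)$, all $\Gamma$ and all pinned systems of $n$ balls in $\R^d$ is denoted $M(n,d)$. The suprema over tangent systems and over packings are denoted $M_{\rm tan}(n,d)$ and $M_{\rm pack}(n,d)$. Thus $M_{\rm pack}\leq M_{\rm tan}\leq M$.

\begin{theorem}\label{upper}
Consider a pinned system of $n\geq3$ balls in $\R^d$ with $\ell\geq1$ edges. For all $v(0)$ and $\Gamma$, the number of collisions is less than
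\[
\min\left\{(5\ell n)^{2nd},\ (n!)^{40\log n}\right\}.
\]
\end{theorem}

\begin{theorem}\label{sharp}
There is an absolute constant $c>0$ such that for all $n\geq3$ and $d\geq2$,
\[
c\,n\log n\cdot\min(d,\log n)\ \leq\ \log M(n,d)\ \leq\ 40\,n\log n\cdot\min(d,\log n).
\]
If $d\geq3$, the same inequalities hold for $M_{\rm tan}(n,d)$.
\end{theorem}

Theorem \ref{upper} is proved at the end of Section \ref{bounds}, and Theorem \ref{sharp} at the end of Section \ref{example}.

\section{Foldings}\label{foldings}

Let $z_1,\dots,z_\ell$ be unit vectors in a Euclidean space, and let $H_e=\{v:\langle v,z_e\rangle\geq0\}$. The \emph{folding} $\calF_e$ is the identity on $H_e$, and $\calF_e(v)=v-2\langle v,z_e\rangle z_e$ for $v\notin H_e$. Let $\gamma$ be the standard Gaussian measure. We will use three parameters.
\begin{itemize}
\item $D$ is the dimension of the span of $z_1,\dots,z_\ell$.
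\item $r\in(0,1]$ is a number such that $\langle w,z_e\rangle\geq r$ for some unit vector $w$ and all $e$. We assume that such $r$ and $w$ exist, and fix them.
\item $\sigma=\gamma(H_1\cap\dots\cap H_\ell)\in(0,1/2]$ is the solid angle of the intersection.
\end{itemize}

For $u\in\R^d$, let $u_{[i]}\in\R^{nd}$ have $i$-th block $u$ and all other blocks zero. For an edge $e=(i,j)$ of a pinned system, put
\[
z_e=2^{-1/2}\big((u_{ij})_{[i]}-(u_{ij})_{[j]}\big).
\]
Then $\sep_e(v)=\sqrt2\langle v,z_e\rangle$ and $\calT_e=\calF_e$, as in \cite{ABD}.

In the next lemma, the value of $r$ has the same order as the radius used in \cite{BD22}. The argument for $\sigma$ is the classical fact that an optimal assignment is monotone.

\begin{lemma}\label{param}
For every pinned system, $D\leq n\min(d,n)$, one can take $r=\sqrt2\,n^{-3/2}$, and $\sigma\geq1/n!$.
\end{lemma}

\begin{proof}
We have $D\leq nd$ and $D\leq\ell\leq n^2$.

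Let $\psi(y)=y/|y|$ for $y\neq0$ and $\psi(0)=0$. By the Cauchy--Schwarz inequality, $\langle\psi(y)-\psi(y'),y-y'\rangle\geq0$ for all $y,y'$. Let $\xi_i=\sum_k\psi(x_i-x_k)$. For an edge $e=(i,j)$,
\[
\sep_e(\xi)=\sum_k\langle\psi(x_i-x_k)-\psi(x_j-x_k),u_{ij}\rangle\geq2,
\]
because all terms are non-negative and those with $k=i,j$ are equal to $1$. Since $|\xi|\leq n^{3/2}$, the vector $w=\xi/|\xi|$ gives the stated value of $r$.

Given $g=(g_1,\dots,g_n)\in\R^{nd}$, choose a permutation $\pi$ maximizing $\sum_i\langle g_{\pi(i)},x_i\rangle$. Exchanging $\pi(i)$ and $\pi(j)$ cannot increase the sum, so $\langle g_{\pi(i)}-g_{\pi(j)},x_i-x_j\rangle\geq0$ for all $i,j$. Hence the $n!$ images of $\bigcap_eH_e$ under permutations of blocks cover $\R^{nd}$. Each of them has measure $\sigma$.
\end{proof}

We return to general foldings. Steps that do not move the point can be discarded. So by an \emph{orbit with $N$ jumps} we will mean a sequence $v(0),\dots,v(N)$ such that
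\[
v(k)=\calF_{e(k)}(v(k-1))=v(k-1)+a_kz_{e(k)},\qquad a_k>0,\quad 1\leq k\leq N.
\]
For $0\leq s<t\leq N$, write
\[
y_e(t)=\langle v(t),z_e\rangle,\qquad S(s,t)=\{e(k):s<k\leq t\},\qquad L(s,t)=\sum_{s<k\leq t}a_k .
\]
We also let $S(s,s)=\emptyset$.

\begin{lemma}\label{piece}
Let $s<t$ and $L=L(s,t)$.

(i) If $e\in S(s,t)$, then $|y_e(s)|\leq L$ and $|y_e(t)|\leq L$.

(ii) $\displaystyle\sum_{s<k\leq t}a_ky_{e(k)}(t)=-\sum_{s<k\leq t}a_ky_{e(k)}(s)\geq r^2L^2/2$.

(iii) There is $e$ such that $|y_e(s)|\leq L\leq2r^{-2}|y_e(s)|$. The same is true with $y_e(t)$ in place of $y_e(s)$.
\end{lemma}

\begin{proof}
The polygonal line through $v(s),\dots,v(t)$ has length $L$ and meets $\partial H_e$ for every $e\in S(s,t)$. This gives (i). Let $\Delta=v(t)-v(s)$. Foldings preserve the norm, so $\langle v(t),\Delta\rangle=-\langle v(s),\Delta\rangle=|\Delta|^2/2$. Also $|\Delta|\geq\langle w,\Delta\rangle\geq rL$. This gives (ii). Part (iii) follows from (i) and (ii).
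\end{proof}

\section{Two bounds on the number of foldings}\label{bounds}

\begin{theorem}\label{fold}
Let $\Lambda=\log(1/\sigma)$. The number $N$ of jumps in any orbit satisfies
\begin{align}
N&<\left(\frac{40\,\ell^2}{D\,r^2}\right)^{D},\label{rank}\\
N&<\left(\frac{66\,\ell^2\Lambda}{r^2}\log\frac2{r^2}\right)^{7\Lambda/2}.\label{angle}
\end{align}
\end{theorem}

\begin{proof}[Proof of \eqref{rank}]
Let $q=\lceil2/r^2\rceil$ and consider the linear forms
\[
v\mapsto\langle v,qz_e-pz_f\rangle,\qquad 1\leq e,f\leq\ell,\quad p\in\{-q,\dots,q\}.
\]
There are $m=\ell^2(2q+1)\leq7\ell^2/r^2$ of them. Assign to each point the vector of their signs, an element of $\{-,0,+\}^m$. We claim that $v(0),\dots,v(N)$ have distinct sign vectors.

Suppose that $v(s)$ and $v(t)$ have the same sign vector, with $s<t$. Let $L=L(s,t)$, and choose $f\in S(s,t)$ with the largest $|y_f(s)|$. By Lemma \ref{piece}, $0<|y_f(s)|\leq L$. The form with $e=f$ and $p=0$ shows that $y_f(t)=\kappa y_f(s)$ for some $\kappa>0$. For $e\in S(s,t)$, the ratio $y_e(s)/y_f(s)$ belongs to an interval $[p/q,(p+1)/q]$ with $-q\leq p<q$. Since the signs agree, $y_e(t)/y_f(t)$ belongs to the same interval. Therefore $|y_e(t)/\kappa-y_e(s)|\leq L/q$. Lemma \ref{piece} (ii) now gives
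\[
0<\frac1\kappa\sum_{s<k\leq t}a_ky_{e(k)}(t)\leq\sum_{s<k\leq t}a_ky_{e(k)}(s)+\frac{L^2}q\leq-\frac{r^2L^2}2+\frac{L^2}q\leq0 .
\]
This contradiction proves the claim.

It remains to recall the standard count of sign vectors. Let $F(m,D)$ be their maximum number for $m$ linear forms on a space of dimension $D$. The points with given signs of the first $m-1$ forms make up a convex set. A non-zero last form divides this set into at most three parts, and does so only if the set meets its kernel. Hence $F(m,D)\leq F(m-1,D)+2F(m-1,D-1)$, and by induction $F(m,D)\leq\sum_{i\leq D}2^i\binom mi$. Our forms factor through a space of dimension $D\leq m$, so
\[
N+1\leq\sum_{i\leq D}2^i\binom mi\leq\left(\frac{2\exp(1)\,m}{D}\right)^D\leq\left(\frac{40\,\ell^2}{D\,r^2}\right)^{D}.\qedhere
\]
\end{proof}

For the second bound we need Gr\"unbaum's inequality \cite{Gr} in the following form \cite[Lemma 5.12]{LV}: \emph{if a probability measure on a Euclidean space has a log-concave density, then every closed half-space containing its centroid has measure at least $\exp(-1)$.}

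For $T\subset\{1,\dots,\ell\}$, let $C_T=\bigcap_{e\in T}H_e$, with $C_\emptyset$ equal to the whole space. Let $\gamma_T$ be $\gamma$ conditioned on $C_T$, and let $b_T$ be the centroid of $\gamma_T$. We will say that $e$ \emph{cuts} $T$ if
\[
\gamma(C_{T\cup\{e\}})\leq\tfrac34\gamma(C_T).
\]
Note that every $e$ cuts $\emptyset$. Let $B=\sqrt{2\Lambda}$, so that $B^2\geq2\log2$.

\begin{lemma}\label{centroid}
(i) We have $b_T=\sum_{e\in T}p_ez_e$ for some $p_e\geq0$ with $\sum_ep_e\leq B/r$.

(ii) If $e$ does not cut $T$, then $\langle b_T,z_e\rangle\geq r/(7B)$.
\end{lemma}

\begin{proof}
Jensen's inequality and the bound $\gamma(C_T)\geq\sigma$ give
\[
\exp(B\langle b_T,w\rangle)\leq\int\exp(B\langle g,w\rangle)\,\gamma_T(dg)\leq\exp(B^2/2)/\sigma=\exp(B^2).
\]
Thus $\langle b_T,w\rangle\leq B$ for every $T$. A change of variables and Jensen's inequality also give, for every vector $u$,
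\begin{align}\label{shift}
\frac{\gamma(C_T+u)}{\gamma(C_T)}=\int\exp\left(-\langle g,u\rangle-\tfrac12|u|^2\right)\gamma_T(dg)\geq\exp\left(-\langle b_T,u\rangle-\tfrac12|u|^2\right).
\end{align}

(i) If $u\in C_T$ and $\tau>0$, then $C_T+\tau u\subset C_T$. Applying \eqref{shift} to $\tau u$ and letting $\tau\to0$, we get $\langle b_T,u\rangle\geq0$. By Farkas' lemma, $b_T=\sum_{e\in T}p_ez_e$ with $p_e\geq0$. Then $r\sum_ep_e\leq\langle b_T,w\rangle\leq B$.

(ii) Let $\tau=1/(7B)$. The set $C_{T\cup\{e\}}+\tau w$ is contained in $C_T\cap\{g:\langle g,z_e\rangle\geq\tau r\}$. By \eqref{shift}, applied to $T\cup\{e\}$,
\[
\gamma_T\{g:\langle g,z_e\rangle\geq\tau r\}\geq\frac34\exp\left(-\frac17-\frac1{98B^2}\right)>0.64>1-\exp(-1).
\]
If we had $\langle b_T,z_e\rangle<\tau r$, the half-space $\{g:\langle g,z_e\rangle\leq\langle b_T,z_e\rangle\}$ would violate Gr\"unbaum's inequality for $\gamma_T$.
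\end{proof}

\begin{proof}[Proof of \eqref{angle}]
\emph{Step 1.} We assign a \emph{code} $(e_1,\dots,e_h)$ to every time $t$. Start with $T_0=\emptyset$. If some index cuts $T_i$, let $e_{i+1}$ be one that minimizes $|y_e(t)|$ among all such indices, and let $T_{i+1}=T_i\cup\{e_{i+1}\}$. If no index cuts $T_i$, stop and let $h=i$. Since $\sigma\leq\gamma(C_{T_h})\leq(3/4)^h$, we have $h\leq7\Lambda/2$. Codes are leaves of a tree with branching at most $\ell$ and depth at most $7\Lambda/2$. So there are at most $\ell^{7\Lambda/2}$ codes.

Fix a code, with its sets $T_0,\dots,T_h$, and let $I_*$ be the set of times having this code. Call a non-empty set $I\subset I_*$ \emph{$i$-quiet} if there is $j\leq i$ such that no element of $S(\min I,\max I)$ cuts $T_j$. The set $I_*$ is $h$-quiet, and the $0$-quiet sets are exactly the singletons. Let
\[
X=\Lambda r^{-2}\log(2r^{-2}),\qquad Q=66\,\ell X .
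\]
We will show that for $1\leq i\leq h$, every $i$-quiet set is a union of at most $Q$ sets that are $(i-1)$-quiet. Then $|I_*|\leq Q^h$, so $N+1\leq(\ell Q)^{7\Lambda/2}$, which is \eqref{angle}.

\emph{Step 2.} Let $I$ be $i$-quiet. Put $s_1=\min I$, and let $s_{q+1}$ be the first time in $I$ after $s_q$ such that $I\cap[s_q,s_{q+1}]$ is not $(i-1)$-quiet, as long as such a time exists. We obtain times $s_1<\dots<s_P$. They are the first elements of $P$ sets that are $(i-1)$-quiet and partition $I$. We have to show that $P\leq Q$, and we may assume that $P\geq2$.

Let $b=b_{T_i}$. The set $I$ is $i$-quiet but not $(i-1)$-quiet, so no element of $S(s_1,s_P)$ cuts $T_i$. By Lemma \ref{centroid} (ii),
\begin{align}\label{progress}
L(s_p,s_q)\leq\frac{7B}r\,\langle b,v(s_q)-v(s_p)\rangle,\qquad p<q .
\end{align}
Let $A_q=L(s_q,s_{q+1})$ for $1\leq q<P$. For each $j<i$, some element of $S(s_q,s_{q+1})$ cuts $T_j$. Both $s_q$ and $s_{q+1}$ have the fixed code. By the choice of $e_{j+1}$ and Lemma \ref{piece} (i), we get $|y_{e_{j+1}}(s_q)|\leq A_q$ and $|y_{e_{j+1}}(s_{q+1})|\leq A_q$. Hence, by Lemma \ref{centroid} (i),
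\begin{align}\label{size}
|\langle b,v(s_q)\rangle|\leq BA_q/r,\qquad|\langle b,v(s_{q+1})\rangle|\leq BA_q/r .
\end{align}

\emph{Step 3.} Let $A_m$ be the smallest of the numbers $A_q$, and let $\beta=r^2/(28\Lambda)$. For $m<q<P$, \eqref{progress} and \eqref{size} give
\[
L(s_m,s_q)\leq7B^2r^{-2}(A_m+A_q)\leq A_q/\beta .
\]
Therefore $L(s_m,s_{q+1})\geq(1+\beta)L(s_m,s_q)$. On the other hand, by Lemma \ref{piece} (iii), each of the numbers $L(s_m,s_q)$, $m<q\leq P$, lies in one of the $\ell$ intervals
\[
\big[\,|y_e(s_m)|,\ 2r^{-2}|y_e(s_m)|\,\big].
\]
Since $\beta<1/19$, we have $\log(1+\beta)\geq\beta/(1+\beta)\geq0.95\beta$. Thus
\[
P-m\leq\ell\left(1+\frac{\log(2r^{-2})}{\log(1+\beta)}\right)\leq\ell(1+29.5X).
\]
Similarly, $L(s_q,s_m)\leq A_{q-1}/\beta$ for $1<q<m$, so $L(s_{q-1},s_m)\geq(1+\beta)L(s_q,s_m)$. These numbers lie in the same $\ell$ intervals, and we get $m-1\leq\ell(1+29.5X)$. As $X\geq(\log2)^2>0.48$, we conclude that $P\leq\ell(3+59X)\leq Q$.
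\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
We use Lemma \ref{param}, so $r^{-2}=n^3/2$. Let $d'=\min(d,n)$. The function $x\mapsto(20\ell^2n^3/x)^x$ is increasing on $(0,n^2]$, and $D\leq nd'\leq n^2$. By \eqref{rank},
\[
N<(20\ell^2n^2/d')^{nd'}\leq(5\ell n)^{2nd}.
\]
Next, $\ell\leq n^2/2$ and $\Lambda\leq\log n!\leq n\log n$. So the base in \eqref{angle} is at most $25n^8\log^2n$, which is at most $n^{11.4}$ for $n\geq3$. Hence $N<n^{40\log n!}=(n!)^{40\log n}$.
\end{proof}

\section{A system with many collisions}\label{example}

The system built in this section works like a counter in base $K$. Each digit, called a level, is a pair of balls. They push each other $K$ times, each time through a different \emph{relay} ball placed between them. Every push leaves the relay at rest, so many levels can share the same $K$ relays. Every push also sends impulses along two paths of balls, and these reset the next level. At the end we save balls by letting one ball serve several levels in orthogonal directions.

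\subsection{Paths}
A \emph{path} is a polygonal line whose steps have length $2$, such that the angle between the directions of any two consecutive steps is at most $80^\circ$.

\begin{lemma}\label{path}
Let $d\geq2$. For any points $Y,Y'\in\R^d$ and unit vectors $u,u'$, there is a path from $Y$ to $Y'$ with first direction $u$, last direction $u'$, and at most $18|Y'-Y|+191$ steps.
\end{lemma}

\begin{proof}
We need directions whose sum is $(Y'-Y)/2$. Start with $u=u_1,u_2,u_3,u_4=u'$, equally spaced on a shortest arc from $u$ to $u'$. Let
\[
Z=(Y'-Y)/2-u_1-u_2-u_3-2u'.
\]
If $Z=0$, finish with one more step in direction $u'$. Otherwise, take a plane containing $Z$ and $u'$, and in it the six unit vectors at angles $\pm\phi$, $\pm90^\circ$, $\pm150^\circ$ from $Z$, where $15^\circ\leq\phi\leq30^\circ$. Cyclically adjacent vectors are at most $75^\circ$ apart. Their sum is $(2\cos\phi-\sqrt3)Z/|Z|$, and the coefficient takes all values in $[0,1/6]$. Let $m=\lceil6|Z|\rceil$ and choose $\phi$ so that the sum is $Z/m$. After $u_4$, go $m$ times through the six vectors in cyclic order, starting with the first one that follows $u'$. Then finish with $u'$. The number of steps is $5+6m$, and $|Z|\leq|Y'-Y|/2+5$.
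\end{proof}

\subsection{The system}
Fix integers $k,R\geq1$ and $K\geq2$, and assume that either $d\geq3k$, or $d=2$ and $k=1$. In the first case, choose orthonormal vectors $p_i,q_i,o_i$, $1\leq i\leq k$. In the second case, choose orthonormal $p_1,q_1$ and let $o_1=0$. Let $E_i$ be the span of $p_i,q_i,o_i$. The system will depend on $\eps\in(0,1)$. Let $\eta=\sqrt{4-\eps^2}$.

Let $\phi_0\approx101.95^\circ$ be defined by $\cos\phi_0=(1-\sqrt2)/2$. The five directions
\[
q_i\cos\phi+p_i\sin\phi,\qquad\phi=45^\circ,\ \phi_0,\ 180^\circ,\ -\phi_0,\ -45^\circ,
\]
add up to zero. They define a closed path that starts and ends at $\eta p_i$, which we call the \emph{pentagon}. Let $\Sigma_i$ consist of its five vertices and their negatives.

\emph{Levels.} Each level has a type $i\in\{1,\dots,k\}$ and a center $c\in\R^d$. For $i=1,\dots,k$ in turn, we list the following levels of type $i$:
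\begin{itemize}
\item one level with center $0$;
\item for each of the $10^{k-1}$ points $c\in\sum_{i'\neq i}\Sigma_{i'}$, a \emph{run} of $R$ consecutive levels with center $c$;
\item one more level with center $0$.
\end{itemize}
Number the levels $j=1,\dots,J$ in this order. Then $J\geq Rk10^{k-1}$. If level $j$ has type $i$ and center $c$, it contains two balls $A_j^+$ and $A_j^-$, centered at $c+\eta p_i$ and $c-\eta p_i$.

\emph{Relays.} For every pair $(i,c)$ that occurs, place $K$ relays $B_1,\dots,B_K$ at the points
\[
c+\eps\left(\frac tK\,q_i+\sqrt{1-t^2/K^2}\;o_i\right),\qquad t=1,\dots,K .
\]
For every level $j$ with this type and center, join $A_j^+$ and $A_j^-$ to each of these relays by an edge.

\emph{Paths.} Let levels $j$ and $j+1$ have types $i,i'$ and centers $c,c'$. Choose a path $P_j^+$ from the center of $A_j^+$ to the center of $A_{j+1}^+$ with
\begin{align}\label{ends}
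\text{first direction }(q_i+p_i)/\sqrt2,\qquad\text{last direction }(q_{i'}-p_{i'})/\sqrt2 .
\end{align}
If the two levels belong to the same run, take the pentagon translated by $c$. Otherwise use Lemma \ref{path}; such a path has $O(\sqrt k)$ steps.

Let $E$ be the span of $p_i,q_i,p_{i'},q_{i'}$. Our ordering of levels ensures that $c'-c$ is orthogonal to $E$. Consider the isometry that fixes $c$ and whose linear part is $-I$ on $E$ and $I$ on $E^\perp$. It maps $P_j^+$ onto a path $P_j^-$ from the center of $A_j^-$ to the center of $A_{j+1}^-$. The first and last directions of $P_j^-$ are the negatives of those in \eqref{ends}. Place a new ball at every interior vertex of $P_j^\pm$, and make the steps of $P_j^\pm$ edges. The end balls of $P_j^\pm$ are $A_j^\pm$ and $A_{j+1}^\pm$.

This completes the definition of the system. Many of its balls have the same center. If $d\geq3k$, all edges have length $2$.

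We will need the following property of the paths.

\begin{lemma}\label{flex}
Given the velocities of the end balls of $P_j^\pm$, one can choose the velocities of its interior balls so that its edges have any prescribed separation speeds.
\end{lemma}

\begin{proof}
The two directions in \eqref{ends} are different. So there is an interior ball whose two edges have linearly independent directions. Choose the velocities one by one, moving from both ends toward that ball. Each choice has to satisfy one linear equation, except for the last one, which has to satisfy two independent equations.
\end{proof}

\subsection{The sequence of collisions}

\begin{proposition}\label{counter}
For some $\eps>0$, some initial velocities and some $\Gamma$, the system has at least $K^J$ collisions.
\end{proposition}

\begin{proof}
The number of steps in the paths is bounded uniformly in $\eps$. So we can let $\eps\to0$ along a sequence for which the graph does not depend on $\eps$ and all centers converge. In the limit, the relays sit at the centers of their levels, and the lines $P_j^\pm$ are still paths with the same first and last directions. In particular, Lemma \ref{flex} still applies. Steps 1 and 2 concern this limiting system.

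\emph{Step 1: the impulses.} If level $j$ has type $i$, let $g_j=(p_i)_{[A_j^+]}$. To a step of $P_j^+$ from a ball $A$ to a ball $A'$, with direction $u$, assign the vector $u_{[A']}-u_{[A]}$. List these vectors in the order
\[
g_1,\ \text{steps of }P_1^+,\ g_2,\ \text{steps of }P_2^+,\ \dots,\ g_J,
\]
and call them $\zeta_0,\dots,\zeta_m$. We say that $g_j$ and the steps of $P_j^+$ have level $j$. For a path edge with vector $\zeta$, the separation speed is $\langle v,\zeta\rangle$, and an impulse $\alpha$ adds $\alpha\zeta$ to $v$. For an edge $(A_j^+,B_t)$, an impulse $\alpha$ adds $\alpha g_j$ to $v$ and changes the velocity of $B_t$ by $-\alpha p_i$.

Let $G$ be the Gram matrix of $\zeta_0,\dots,\zeta_m$. Consecutive vectors have negative inner products, by \eqref{ends} and the angle condition for paths. All other pairs are orthogonal. Indeed, the only non-consecutive vectors that involve a common ball are the last step of $P_{j-1}^+$ and the first step of $P_j^+$, and $\langle q_i-p_i,q_i+p_i\rangle=0$. By Lemma \ref{flex}, the map $v\mapsto(\langle v,\zeta_h\rangle)_{0\leq h\leq m}$ is onto, so $G$ is positive definite.

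Let $(\lambda_0,\dots,\lambda_m)$ be the first column of $G^{-1}$. Since $G$ is tridiagonal with negative entries next to the diagonal, Cramer's rule gives
\[
\lambda_h=\frac{\det G_{>h}}{\det G}\prod_{h'<h}|G_{h',h'+1}|>0,
\]
where $G_{>h}$ is the principal submatrix with indices greater than $h$. We have
\begin{align}\label{balance}
\Big\langle\sum_h\lambda_h\zeta_h,\ \zeta_{h'}\Big\rangle=0,\qquad h'\geq1 .
\end{align}
If $\zeta_h$ has level $j$, assign the impulse $\alpha_e=\lambda_hK^{-j}$ to the corresponding path edge $e$, or, if $\zeta_h=g_j$, to all edges $e=(A_j^+,B_t)$.

The vectors $(-p_i)_{[A_j^-]}$ and the steps of the paths $P_j^-$ have the same Gram matrix $G$. We assign impulses to the edges on that side in the same way. In particular, $(A_j^+,B_t)$ and $(A_j^-,B_t)$ get equal impulses.

\emph{Step 2: the schedule.} Let $U_{j,t}$ be the word consisting of the edges $(A_j^+,B_t)$ and $(A_j^-,B_t)$, followed, if $j<J$, by the edges of $P_j^+$ and then those of $P_j^-$. Let $W_{J+1}$ be the empty word, and let
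\[
W_j=U_{j,1}W_{j+1}\,U_{j,2}W_{j+1}\cdots U_{j,K}W_{j+1},\qquad\Gamma=W_1 .
\]
The length of $\Gamma$ is at least $K^J$. We call $U_{j,t}W_{j+1}$ a \emph{block} of level $j$.

Define an auxiliary evolution $\bar v$ as follows. Start from $\bar v(0)=0$, and at each letter $e$ of $\Gamma$ apply the impulse $\alpha_e$ along $e$, whatever the separation speed is. We make two claims.
\begin{itemize}
\item[(a)] The value of $\sep_e(\bar v)$ just before a letter $e$ is the same at all occurrences of $e$. We denote it by $\theta_e-\alpha_e$.
\item[(b)] For $e=(A_j^\pm,B_t)$, we have $\theta_e=\mu_j^\pm+\nu_j^\pm t$, where $\mu_j^\pm$ and $\nu_j^\pm$ do not depend on $t$.
\end{itemize}

The first two letters of $U_{j,t}$ give opposite impulses to $B_t$. So all relays are at rest, except between these two letters. The two sides have no other balls in common, and we consider the side marked by $+$. In a block of level $j$, a vector $\zeta_h$ of level $j'\geq j$ is used $K^{j'-j}$ times. Hence every such block changes the velocities on this side by the same vector
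\[
\Delta_j=K^{-j}\sum_{h:\ \zeta_h\text{ has level}\,\geq j}\lambda_h\zeta_h .
\]
Let $j<J$, and let $\zeta$ be either a step of $P_j^+$ or $g_{j+1}$. It is orthogonal to all vectors of level less than $j$, so $\langle\Delta_j,\zeta\rangle=0$ by \eqref{balance}. The part of $\Gamma$ that precedes a block of level $j$ consists of complete blocks of level $j$ and words $U_{j',t'}$ with $j'<j$. Therefore
\begin{align}\label{reset}
\langle\bar v,\zeta\rangle=0\quad\text{at the start of every block of level }j .
\end{align}
The effect of the successive letters of $U_{j,t}$ on $\langle\bar v,\zeta\rangle$ does not depend on $t$. So \eqref{reset} proves (a) for the edges of $P_j^+$. It also shows that $\langle\bar v,g_{j+1}\rangle$ has the same value, say $\kappa_{j+1}$, at the start of every copy of $W_{j+1}$. Let $\kappa_1=0$. Then for all $j\leq J$, at the start of every copy of $U_{j,t}$,
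\[
\sep_{(A_j^+,B_t)}(\bar v)=\langle\bar v,g_j\rangle=\kappa_j+(t-1)\langle\Delta_j,g_j\rangle .
\]
This proves (a) and (b) for the edges $(A_j^+,B_t)$. The argument for the other side is the same. The only difference is that $B_t$ has just received an impulse when $(A_j^-,B_t)$ is called. This lowers the separation speed by an amount that depends only on $j$. Both claims are proved.

\emph{Step 3: the initial velocities.} We return to $\eps>0$ and write $\sep_e^\eps$ for the separation speed in the corresponding system. Define initial velocities $V^\eps$ as follows. The relays are at rest. If level $j$ has type $i$, the ball $A_j^\pm$ has velocity
\[
\mp\mu_j^\pm p_i+2K\nu_j^\pm\eps^{-1}q_i .
\]
Let $e=(A_j^\pm,B_t)$. Its length $|e|$ tends to $2$, so
\[
\sep_e^\eps(V^\eps)=\frac{-\eta\mu_j^\pm-2\nu_j^\pm t}{|e|}\longrightarrow-\theta_e .
\]
By Lemma \ref{flex}, we can choose the velocities of the interior balls of the paths so that $\sep_e^\eps(V^\eps)=-\theta_e$ for every path edge $e$.

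Let $v^\eps$ be the true evolution along $\Gamma$, with $v^\eps(0)=V^\eps$. We show by induction on $s$ that $v^\eps(s)-V^\eps\to\bar v(s)$. This is clear for $s=0$. Suppose that it holds for $s$, and let $e$ be the next letter. By (a),
\[
\sep_e^\eps(v^\eps(s))=\sep_e^\eps(V^\eps)+\sep_e^\eps(v^\eps(s)-V^\eps)\longrightarrow-\theta_e+(\theta_e-\alpha_e)=-\alpha_e<0 .
\]
So a collision occurs if $\eps$ is small, and its impulse tends to $\alpha_e$. This completes the induction. The word $\Gamma$ is finite, so for small $\eps$ in our sequence every letter is a collision.
\end{proof}

\subsection{Merging balls}

\begin{lemma}\label{merge}
Suppose that two balls of a pinned system have the same center, and that every edge at one of them is orthogonal to every edge at the other. Replace them by a single ball that inherits the edges of both. Then the maximum number of collisions does not change.
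\end{lemma}

\begin{proof}
Two distinct edges cannot become the same pair, since they would be both parallel and orthogonal. The inner product $\langle z_e,z_f\rangle$ is a sum over the common endpoints of $e$ and $f$. Each term is $\pm1/2$ times the inner product of their directions. A new common endpoint contributes zero, so the Gram matrix of the vectors $z_e$ is unchanged. Hence a linear isometry between the spans carries the old vectors $z_e$ to the new ones, and it intertwines the foldings. The component of $v$ orthogonal to the span has no effect on collisions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Since $\ell\leq n^2/2$ and $n\geq3$, we have $(5\ell n)^{2nd}\leq n^{8nd}$. Also $\log n!\leq n\log n$. So the upper bound follows from Theorem \ref{upper}.

For the lower bound, take the system of Proposition \ref{counter}. Consider the balls that belong to a run, that is, the balls $A_j^\pm$ of its levels and the interior balls of the paths between these levels. If the run has type $i$ and center $c$, they are centered at the ten points of $c+\Sigma_i$, with at most $R$ balls at each point. All edges at these balls have directions in $E_i$. By \eqref{ends}, this includes the path edges that enter and leave the run.

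Each of the $10^k$ points of $\Sigma_1+\dots+\Sigma_k$ is used by exactly one run of each type. At each such point, number the balls of each run by integers from $1$ to $R$, and merge the balls that have the same number. The spaces $E_i$ are mutually orthogonal, so Lemma \ref{merge} applies. After merging, the runs contain at most $R10^k$ balls altogether.

There remain at most $Kk10^k$ relays, $4k$ balls in the levels outside the runs, and at most $2k10^k$ paths with $O(\sqrt k)$ balls each. Let
\[
k=\max\left\{1,\ \min\left(\lfloor d/3\rfloor,\lfloor\tfrac14\log_{10}n\rfloor\right)\right\},\qquad K=\lfloor\sqrt n\rfloor,\qquad R=\left\lfloor\frac n{2\cdot10^k}\right\rfloor .
\]
Then the runs contain at most $n/2$ balls, and there are $O(n^{3/4}\log n)$ other balls. So the total is at most $n$ when $n\geq n_0$, where $n_0$ is an absolute constant. We add isolated balls to make it exactly $n$. For $n\geq n_0$ we also have $J\geq Rk10^{k-1}\geq nk/40$. The logarithm of the number of collisions is therefore at least
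\[
J\log K\geq\frac{nk}{40}\log\lfloor\sqrt n\rfloor\geq c\,n\log n\cdot\min(d,\log n),
\]
for an absolute constant $c>0$. If $d\geq3$, then $d\geq3k$ and the system is tangent.

Finally, three touching balls in a row can have three collisions. This covers the range $3\leq n<n_0$, after decreasing $c$.
\end{proof}

\section{Comparison with earlier results}\label{comparison}

\begin{remark}
(i) For a packing, $\ell\leq\tau_dn/2$, and Theorem \ref{upper} gives
\[
M_{\rm pack}(n,d)\leq\min\left\{(\tfrac52\tau_dn^2)^{2nd},\ (n!)^{40\log n}\right\}.
\]
For fixed $d$, the leading factor $n^{15\tau_dn/4}$ of \eqref{old} is replaced with $n^{4dn}$. In the plane this means $n^{8n}$ instead of $n^{45n/2}$, and in $\R^3$ it means $n^{12n}$ instead of $n^{45n}$. The leading factor $n^{15n^2/4}$ of the dimension-free form of \eqref{old} is replaced with $n^{40n\log n}$.

(ii) For trees, the bound of \cite{ABD} is better than \eqref{old}; its leading factor is $n^{7n}$, see \cite[Sec.~6]{BD22}. Since $D\leq\ell$, \eqref{rank} gives the bound $(20\ell n^3)^\ell$ for every pinned system. For a tree this is at most $(20n^4)^{n-1}$, in every dimension.

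(iii) The bound for foldings in \cite[Thm.~4.4]{BD22} has the form $(C/r^5)^{\ell+O(1)}$. It controls each half-space separately. Theorem \ref{fold} is much stronger when $\ell$ is large compared with $D$ or with $\Lambda$. Neither of its exponents can be lowered by more than a constant factor in general, since that would contradict Theorem \ref{sharp}.

(iv) The sequence of collisions in Section \ref{example} is described by finitely many strict inequalities. It survives a small perturbation of the centers. So the estimates for $M(n,d)$ in Theorem \ref{sharp} also hold if the centers are required to be distinct.
\end{remark}

\begin{remark}\label{open}
We have not found the order of $\log M_{\rm pack}(n,d)$. The examples in \cite{BI,Qiu} come from billiard trajectories in the cone $\bigcap_eH_e$ of a packing. The successive velocities along such a trajectory form an orbit of foldings, so $M_{\rm pack}(n,d)\geq2^{\lfloor n/2\rfloor}$ for $d\geq2$. In a fixed dimension, this and Theorem \ref{upper} leave a gap of a factor $\log n$ in the exponent. Theorem \ref{sharp} shows that for $d\geq3$ no argument can lower the order of our upper bound, for any range of $n$ and $d$, unless it uses the disjointness of the balls.
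\end{remark}

\end{document}
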